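# Distribution of the total transmission for a beam of finite width

Claude

*Autonomous unpublished manuscript*

In this paper we calculate all cumulants of the total transmission for a top-hat beam whose width need not exceed the thickness of the slab. For planar samples the sum of all loop-less diagrams reduces, at any width, to one functional equation, and we show that this equation has only one admissible solution. For broad and for narrow beams we obtain the generating function in closed form.

## 1 Introduction

Interference between diffusons makes the total transmission of a disordered sample fluctuate. Nieuwenhuizen and van Rossum summed all loop-less diagrams and found the full distribution [1, 2], see also Kogan and Kaveh [3]. Their calculation rests on the bimodal density of transmission eigenvalues. It therefore needs a waveguide, or a beam whose width $W$ is much larger than the thickness $L$. Experiments, however, use a tight focus to enhance the fluctuations [4]. For that case Ref. [1] gives only the second and third cumulant.

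The obstacle is that light escapes through the dark part of the front face, which acts as a third reservoir. Nazarov's proof that the bimodal law holds for any shape [5] assumes two reservoirs. The later results on loops [6] and on absorption [7] concern waveguides. For open slabs one uses filtered random matrices with effective parameters [8], or solves a nonlinear matrix diffusion equation numerically [9].

Here we treat the three-reservoir problem analytically for planar geometry. This covers two-dimensional samples of any simply connected shape, and a three-dimensional slab under a line focus. One arc of the boundary is illuminated uniformly, a second arc is detected, and the two arcs between them are open.

As in chapter 7 of Ref. [1], we neglect loops, absorption and skin layers. Thus the conductance per square $\sigma$ is large, and all lengths are much larger than the mean free path.

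Sections 2 and 3 lead to the functional equation, and section 4 proves uniqueness. In section 5 we derive the closed forms, which we compare with known results in section 6.

## 2 The generating function

### 2.1 Cumulants and transmission eigenvalues

Let $t$ be the transmission matrix from all modes of the illuminated arc to all modes of the detected arc, and define

$$\Phi(x)=\langle \mathrm{Tr}\ln(1+x\,t^\dagger t)\rangle ,\qquad g=\Phi'(0).$$

An incoming diffuson depends only on the local intensity of the beam. For a top-hat beam it is thus proportional to the diffuson generated by all modes of the arc, and the counting argument of Ref. [1], Eq. (7.14), carries over. The cumulants and the distribution of the normalized total transmission $s_a=T_a/\langle T_a\rangle$ are

$$g^j\langle\langle s_a^j\rangle\rangle=(j-1)!\,\langle \mathrm{Tr}(t^\dagger t)^j\rangle,\qquad P(s_a)=g\int_{-i\infty}^{i\infty}\frac{dx}{2\pi i}\,e^{xgs_a-\Phi(x)} .\tag{1}$$

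The normalized speckle intensity is $s_a$ times an independent exponential variable [1]. Both distributions therefore follow from $\Phi$. Since $\Phi$ is analytic, it suffices to find it for $x>0$.

The loop-less diagrams are summed by the matrix diffusion equation $\nabla\cdot(Q\nabla Q)=0$, with $Q^2=1$ [5, 9]. We write

$$Q=\frac{1}{1+zw}\begin{pmatrix}1-zw&2z\\ 2w&zw-1\end{pmatrix},$$

so that

$$\nabla^2z=\frac{2w(\nabla z)^2}{1+zw},\qquad \nabla^2w=\frac{2z(\nabla w)^2}{1+zw}.\tag{2}$$

The field $z$ equals $\sqrt x$ on the illuminated arc, and $w$ equals $\sqrt x$ on the detected arc. Each vanishes on the rest of the boundary. With the index $n$ denoting the inward normal derivative,

$$x\Phi'(x)=\sigma\sqrt x\int_{\rm illuminated}w_n\,ds .\tag{3}$$

In lowest order $z$ and $w$ are the incoming and outgoing diffusons, and the nonlinear terms are the Hikami vertices. For a plane wave one recovers the result of Refs. [1, 2],

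$$\Phi=g\,\theta^2,\qquad x=\sinh^2\theta .$$

We keep this definition of $\theta$ throughout.

### 2.2 Mapping on a rectangle

Equations (2) and (3) are conformally invariant. We map the sample on the rectangle $0<u<a$, $0<v<b$, with the illuminated side at $v=0$ and the detected side at $v=b$. The Schwarz–Christoffel map gives

$$\frac ab=\frac{K(k_0)}{K(k_0')},\qquad k_0'^2=1-k_0^2=e^{-\pi g/\sigma}.\tag{4}$$

Here $K$, and below $E$, are the complete elliptic integrals. For a slab from which all transmitted light is collected, $g=\sigma W/L$. Then

$$\frac ab\simeq\frac WL+\frac{4\ln2}{\pi}\quad(W\gg L),\qquad \frac{\pi b}{a}\simeq\ln\frac{16L}{\pi W}\quad(W\ll L).\tag{5}$$

We use the solution of Eq. (2) that continues the perturbation series. It is bounded, smooth away from the corners, and symmetric under $u\to a-u$ and under $v\to b-v$, $z\leftrightarrow w$. By the maximum principle $0<z,w<\sqrt x$. Hence $w_n>0$ on the illuminated and open sides, while $z_n$ is negative on the illuminated side and positive on the open sides.

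At a distance $r$ from a lower corner, the subharmonic field $w$ is $O(r^2)$. The local gradient estimates give $\nabla w=O(r)$ and $\nabla z=O(1/r)$. Thus $\nabla^2z$ is bounded, and $z$ is linear in the polar angle up to $O(r^2\ln r)$. The upper corners follow by symmetry.

By Eq. (2), the function $(z_u-iz_v)(w_u-iw_v)/(1+zw)^2$ is holomorphic in $u+iv$. It is also bounded, and real on the boundary. It is therefore a constant $m^2$, and

$$z_nw_n=-m^2\ \text{ on the illuminated side},\qquad z_nw_n=m^2\ \text{ on the open sides}.\tag{6}$$

We will obtain both $x$ and $\Phi'(x)$ as functions of the parameter $m$.

## 3 Transport along the boundary

### 3.1 The flat connection

Let $\tau_3$ be the Pauli matrix, $\tau_\pm$ the raising and lowering matrices, and

$$\mathcal K=\tau_3\frac{z\,dw-w\,dz}{2(1+zw)},\qquad \mathcal P=\frac{\tau_-dw-\tau_+dz}{1+zw}.$$

These forms obey identically

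$$d\mathcal K+\mathcal P\wedge\mathcal P=0,\qquad d\mathcal P+\mathcal K\wedge\mathcal P+\mathcal P\wedge\mathcal K=0 .$$

Equation (2) states that the second identity also holds for $*\mathcal P$, where $*du=dv$ and $*dv=-du$. It follows that

$$\mathcal A=\mathcal K+\mu\mathcal P-\kappa*\!\mathcal P,\qquad \mu^2=1-\kappa^2,$$

is flat for every complex $\kappa$. This is the usual Lax connection of the sigma model [10]. The transport $dU=U\mathcal A$ around a closed curve is thus the unit matrix.

### 3.2 The functional equation

We go around the rectangle anticlockwise, avoiding the corners by quarter circles of radius $\delta$. Along the sides $\mathcal K$ and $\mathcal P$ vanish, so that

$$\mathcal A=\kappa(w_n\tau_--z_n\tau_+)\,ds .$$

On a quarter circle only the jump of $z$ or $w$ contributes. The error is $O(\delta^2\ln\delta)$, whereas the transport along the sides grows at most as a power of $\ln\delta$. With $\lambda=\mu\sqrt x$ we have, up to terms that vanish with $\delta$,

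$$e^{-\lambda\tau_+}U_1e^{\lambda\tau_+}\,U_2\,e^{\lambda\tau_-}U_3e^{-\lambda\tau_-}\,U_4=1.\tag{7}$$

Here $U_1$ belongs to the illuminated side. All four matrices have unit determinant.

The mirror $u\to a-u$ reverses the order of the off-diagonal generators, which exchanges the diagonal elements of $U$. The other mirror acts as $U\to\tau_3U^T\tau_3$. Therefore

$$U_1=\begin{pmatrix}\alpha&\beta\\ \gamma&\alpha\end{pmatrix},\quad U_2=\begin{pmatrix}f&e\\ -e&d\end{pmatrix},\quad U_3=\begin{pmatrix}\alpha&-\gamma\\ -\beta&\alpha\end{pmatrix},\quad U_4=\begin{pmatrix}d&e\\ -e&f\end{pmatrix}.$$

Equation (7) becomes

$$\begin{pmatrix}\alpha-\lambda\gamma&\beta-\lambda^2\gamma\\ \gamma&\alpha+\lambda\gamma\end{pmatrix}U_2=U_4^{-1}\begin{pmatrix}\alpha-\lambda\gamma&\gamma\\ \beta-\lambda^2\gamma&\alpha+\lambda\gamma\end{pmatrix}.$$

Its upper right element reads $2\alpha e+(\beta-\lambda^2\gamma)d=f\gamma$. We multiply by $\gamma d$, and use $\beta\gamma=\alpha^2-1$ and $fd=1-e^2$. This gives

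$$(\alpha d+\gamma e)^2=\gamma^2+d^2+\lambda^2\gamma^2d^2 .$$

The logarithms at the corners do not enter $\gamma$ and $d$, so these have limits as $\delta\to0$. By the last equation, so has $\alpha d+\gamma e$. We define the entire functions

$$X(\kappa)=\sqrt x\,\gamma,\qquad Y(\kappa)=\sqrt x\,d,\qquad V(\kappa)=\sqrt x\,(\alpha d+\gamma e).$$

At small $\kappa$ we have $\gamma\simeq\kappa\int w_n\,du$ and $d\simeq1$. With Eq. (3) we arrive at

$$\boxed{\,V^2=X^2+Y^2+(1-\kappa^2)X^2Y^2,\qquad x=Y(0)^2,\qquad x\Phi'(x)=\sigma X'(0).\,}\tag{8}$$

The unknown fields have dropped out. The beam width enters only through the growth of $X$ and $Y$, which we determine next.

### 3.3 Zeros and asymptotic behavior

Put $\xi=\kappa^2$. A row $(\kappa\varphi,\psi)$ of $U$ obeys along the boundary

$$\varphi'=w_n\psi,\qquad \psi'=-\xi z_n\varphi ,\tag{9}$$

and hence

$$(\psi\bar\varphi)'=w_n|\psi|^2-\xi z_n|\varphi|^2 .\tag{10}$$

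At a zero of $X/\kappa$, the product $\psi\bar\varphi$ vanishes at both ends of the illuminated side. Since $z_n<0$ there, Eq. (10) forces $\xi<0$. The same argument on the open side shows that the zeros of $Y$ have $\xi>0$. By Eq. (8), $V$ vanishes at none of these points.

Next consider

$$\frac{\sqrt x\,V}{\kappa XY}=\frac{\alpha}{\kappa\gamma}+\frac{e}{\kappa d}.$$

The first term is $\psi/(\xi\varphi)$ at the end of the illuminated side, for the solution that starts with $\varphi=0$. The second is $-\psi/(\xi\varphi)$ at the start of the open side, for the solution that ends with $\psi=0$. Equation (10) gives

$$\mathrm{Im}(\psi\bar\varphi/\xi)'=w_n|\psi|^2\,\mathrm{Im}(1/\xi),$$

so both terms have a negative imaginary part when $\mathrm{Im}\,\xi>0$. The zeros and poles of their sum are therefore real and simple, and they alternate.

For large $\kappa$ we solve Eq. (9) by the WKB method, using Eq. (6). Near $u=0$ we have $|z_n|\simeq2\sqrt x/(\pi u)$, and $\psi\simeq I_0(m\kappa u)$. Matching to this Bessel function yields

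$$\psi\simeq c\,(|z_n|/m)^{1/2}e^{m\kappa u},\qquad \kappa\varphi\simeq c\,(m/|z_n|)^{1/2}e^{m\kappa u},\qquad c^2=\frac1{4\kappa\sqrt x}.$$

By symmetry, $\gamma=2\kappa\varphi\psi$ at the middle of the illuminated side. Likewise $d=\psi^2-\kappa^2\varphi^2$ at the middle of the open side, where the same matching applies with $\kappa=i\nu$. We have thus found three properties.

1. $X$ is odd, and $Y$ and $V$ are even. All are real entire functions of exponential type, with $X'(0)>0$ and $Y(0)>0$.
2. As functions of $\xi$, $X/\kappa$ has only negative zeros and $Y$ only positive zeros. The zeros of $V$ and of $\kappa XY$ are real and simple, and they alternate.
3. For large $\kappa$ and $\nu$, with arguments between $-\pi/4$ and $\pi/4$,

$$X(\kappa)\simeq\frac{e^{ma\kappa}}{2\kappa},\qquad Y(i\nu)\simeq\frac{e^{mb\nu}}{2\nu}.\tag{11}$$

We call a solution of the functional equation *admissible* if it has these properties.

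## 4 Uniqueness of the solution

### 4.1 Two coupled Chebyshev problems

The function $V$ is real on both axes, so $V^2\ge0$ there. Equation (8) then gives

$$|X|^2\,(1+\nu^2+Y^{-2})\le1\qquad(\kappa=i\nu),\tag{12}$$

$$Y^2\,(\kappa^2-1-X^{-2})\le1\qquad(\kappa\text{ real}).\tag{13}$$

Equality holds at the zeros of $V$, which we call the *nodes*. Thus $X$ and $Y$ oscillate between their bounds like Chebyshev polynomials, and each supplies the weight for the other.

We will compare such functions with the following inequality, proved in the appendix. Let $F$ be $X/\kappa$, with its imaginary nodes, or $Y$, with its real nodes. Let $\tilde F$ be an even entire function of exponential type with the same asymptotic behavior (11). Then on the other axis, including $\kappa=0$,

$$|\tilde F/F|\le\max\Big(1,\ \sup_{\rm nodes}|\tilde F/F|\Big).\tag{14}$$

### 4.2 An inequality for the first nodes

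Let $\kappa_1$ and $i\nu_1$ be the first nodes on the two axes, and put

$$\epsilon=\frac{Y(\kappa_1)^2}{X(\kappa_1)^2},\qquad M=(1+\nu_1^2)\,Y(i\nu_1)^2 .$$

At a real node, $Y^2/X^2=1/[(\kappa^2-1)X^2-1]$. Since $X$ increases along the real axis, $\epsilon$ is the largest value of $Y^2/X^2$ at any real node. Since $Y$ increases along the imaginary axis, $M$ is the smallest value of $(1+\nu^2)Y^2$ at any imaginary node.

Equality in Eqs. (13) and (12) means

$$(\kappa_1^2-1)Y(\kappa_1)^2=1+\epsilon,\qquad Y(i\nu_1)^2/|X(i\nu_1)|^2=1+M .$$

On the interval $-\nu_1^2\le\xi\le\kappa_1^2$ neither $X/\kappa$ nor $Y$ vanishes. Their product representations show that $X/\kappa$ increases there and $Y$ decreases. With $h=\nu_1^2/\kappa_1^2$ it follows that

$$M>h(1+\epsilon),\qquad \epsilon<h(1+M).$$

Eliminating $h$ gives $\epsilon(1+\epsilon)<M(1+M)$, that is,

$$\epsilon<M .\tag{15}$$

### 4.3 Comparison of two solutions

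Suppose that there are two admissible solutions, labeled 1 and 2, with the same $ma$ and $mb$. Define

$$p_{12}=\sup_{\kappa\ \rm imaginary}\Big(1-\frac{Y_1^2}{Y_2^2}\Big),\qquad q_{12}=\sup_{\kappa\ \rm real}\Big(\frac{X_2^2}{X_1^2}-1\Big),$$

and similarly with the labels exchanged. By Eq. (11), $0\le p_{12}\le1$ and $0\le q_{12}<\infty$.

At an imaginary node of solution 1, Eq. (12) gives

$$\Big|\frac{X_2}{X_1}\Big|^2\le\frac{(1+\nu^2)Y_1^2+1}{(1+\nu^2)Y_1^2+1-p_{12}}\le1+\frac{p_{12}}{M_1}.$$

Hence $q_{12}\le p_{12}/M_1$, by Eq. (14).

At a real node of solution 1, Eq. (13) gives

$$\frac{Y_1^2}{Y_2^2}\ge Y_1^2\Big(\kappa^2-1-\frac{1+q_{21}}{X_1^2}\Big)\ge1-\epsilon_1q_{21}.$$

Hence $p_{12}\le\epsilon_1q_{21}$. This follows from Eq. (14) if $\epsilon_1q_{21}<1$, and is trivial otherwise.

We combine these two inequalities with the two obtained by exchanging the labels:

$$p_{12}\le\frac{\epsilon_1\epsilon_2}{M_1M_2}\,p_{12}.$$

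By Eq. (15) the prefactor is smaller than one. So $p_{12}=0$, and likewise $p_{21}=0$. Thus $Y_1=Y_2$, and then $X_1=X_2$.

We have reached our main result. **For any beam width, the generating function is given parametrically by Eq. (8), where $X$ and $Y$ are the only admissible solution with growth rates $ma$ and $mb$.** It depends on the geometry only through the ratio (4).

## 5 Influence of the beam width

### 5.1 Bounds and the tail at small transmission

Each Chebyshev problem can be solved explicitly if the other function is dropped from its weight. Without $X^{-2}$, the solution of Eq. (13) is

$$Y_0=\sinh(mb\,\mu)/\mu .$$

Without $Y^{-2}$, the solution of Eq. (12) is

$$X_0=\frac{\sinh p}{\mu},\qquad p(\kappa)=ma\int_0^\kappa\frac{(c_0-y^2)\,dy}{\sqrt{(1-y^2)(k^{-2}-y^2)}} .$$

The function $X_0$ is entire if $p(1)=0$ and $p(1/k)=\mp i\pi/2$. With Legendre's relation these two conditions become

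$$c_0=\frac{K-E}{k^2K},\qquad ma=kK ,\tag{16}$$

where $K$ and $E$ have modulus $k$. Since $\mathrm{Re}\,p>0$ in the open first quadrant, the zeros of $X_0$ are imaginary. One finds $X_0'(0)=K-E$ and $X_0(1)=(E-k'^2K)/k'$. For $\kappa=\sqrt{1+y^2}/k$ with real $y$, one has $X_0=\cosh q/\sqrt{\kappa^2-1}$, where

$$q(y)=\int_0^y\frac{(E+Ky'^2)\,dy'}{\sqrt{(1+y'^2)(k'^2+y'^2)}} .\tag{17}$$

We now apply Eq. (14) in both directions to the pairs $X,X_0$ and $Y,Y_0$. Using $Y(i\nu)^2\ge x$, we obtain for every width

$$X_0\tanh\theta\le X\le X_0\quad(\kappa>0),\qquad Y_0\le Y\le\frac{Y_0}{\sqrt{1-\epsilon_0}}\quad(\kappa=i\nu).\tag{18}$$

Here $\epsilon_0$ is $1/[(\kappa^2-1)X^2]$ at the first node of $Y_0$, $\kappa^2=1+(\pi/2mb)^2$. The last bound applies when $\epsilon_0<1$.

For large $ma$ we have $X_0(1)\simeq e^{ma}/4$. So for large $m$ the bounds close exponentially fast, and give $\theta=mb$ and $X'(0)=ma-1$. Integration yields

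$$\Phi=\sigma\Big[\frac ab\theta^2-2\theta+O(1)\Big],\qquad x\to\infty .$$

The saddle point of Eq. (1) then gives

$$\ln P(s_a)\simeq-\frac{\sigma a}{4b}\ln^2s_a,\qquad s_a\to0 .\tag{19}$$

The log-normal tail of Ref. [1] thus survives at any width, but $g$ is replaced by $\sigma a/b$. This is the conductance that the sample would have if its open arcs were reflecting. For a narrow beam it is much larger than $g$.

### 5.2 Broad beams

For $a\gg b$ at fixed $x$, Eq. (18) gives $Y=Y_0$ and $mb=\theta$, up to exponentially small terms.

In the middle of the rectangle the fields depend on $v$ only. The deviations decay exponentially with the distance from the ends. For small $x$, which fixes all cumulants, this follows by iterating Eq. (2) with the Green's function of the strip, which falls off as $e^{-\pi|u|/b}$.

In the middle, Eq. (9) therefore has constant coefficients and solutions $e^{\pm m\kappa u}$. Near the imaginary axis we obtain

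$$2X=A(\kappa)e^{ma\kappa}-A(-\kappa)e^{-ma\kappa},\qquad 2V=B(\kappa)e^{ma\kappa}+B(-\kappa)e^{-ma\kappa},$$

with $A$ and $B$ independent of $a$.

We insert this in $V^2=Y^2+X^2\cosh^2\theta\mu$ and compare the exponentials. On the imaginary axis we find

$$B^2=A^2\cosh^2\theta\mu,\qquad |B|^2+|A|^2\cosh^2\theta\mu=2Y^2,$$

so that $|A|=\tanh(\theta\mu)/\mu$.

For $\mathrm{Re}\,\kappa>0$ the function $A$ is the limit of $2Xe^{-ma\kappa}$. It has no zeros there and decays as $1/\kappa$, so it is fixed by its modulus. The product formula for the hyperbolic tangent gives

$$A(\kappa)=\tanh\theta\prod_{j\ge1}\Big(1+\frac{2\theta\kappa}{\sqrt{j^2\pi^2+4\theta^2}}\Big)^{2(-1)^j}.$$

Hence

$$X'(0)=maA(0)+A'(0)=\theta\tanh\theta\Big[\frac ab-4\sum_{j\ge1}\frac{(-1)^{j-1}}{\sqrt{j^2\pi^2+4\theta^2}}\Big].$$

We integrate $d\Phi/d\theta=2\sigma X'(0)\coth\theta$ and use Eq. (5). For the slab the result is

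$$\boxed{\;\frac{\Phi}{\sigma}=\frac WL\,\theta^2+2\sum_{j\ge1}(-1)^{j-1}\Big[j\pi+\frac{2\theta^2}{j\pi}-\sqrt{j^2\pi^2+4\theta^2}\Big].\;}\tag{20}$$

The first term is the result of Refs. [1, 2]. The sum is the exact contribution of the two edges of the beam. There are no further powers of $L/W$, since the remainder in each cumulant is exponentially small in $W/L$.

Expanding Eq. (20), we find

$$\langle\langle s_a^2\rangle\rangle=\frac{2}{3g}\Big[1-\frac{9\zeta(3)}{\pi^3}\frac LW\Big],\tag{21}$$

$$\langle\langle s_a^3\rangle\rangle=\frac{16}{15g^2}\Big[1-\Big(\frac{45\zeta(3)}{4\pi^3}+\frac{675\zeta(5)}{16\pi^5}\Big)\frac LW\Big].$$

All higher cumulants follow in the same way.

The edge term is local on the scale $L$. It therefore also gives the first correction for a uniform spot on a three-dimensional slab, if the radii of curvature of the spot are much larger than $L$. In Eq. (20) one then reads $\sigma$ as the conductivity, replaces $W$ by the area of the spot, and multiplies the edge term by half its perimeter.

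### 5.3 Narrow beams

Now let $b\gg a$ at fixed $ma$. Then $x$ is exponentially large, and Eq. (18) gives $X=X_0$.

In the middle of the rectangle only the lowest transverse mode survives. There a translation in $v$ acts as a rescaling of the fields, so that $z\propto e^{-2m\kappa_0v}$ and $w\propto e^{2m\kappa_0v}$ for some constant $\kappa_0$. Apart from the factors $e^{\pm m\kappa_0v}$, the solutions of Eq. (9) on the open side are $e^{\pm m\rho v}$, with $\rho^2=\kappa_0^2-\kappa^2$. Therefore

$$2Y=C(\rho)e^{mb\rho}+C(-\rho)e^{-mb\rho},\qquad 2V=D(\rho)e^{mb\rho}+D(-\rho)e^{-mb\rho}.$$

We insert this in $V^2=X^2+GY^2$, where $G=\cosh^2p$. This gives $D^2=GC^2$ and, for imaginary $\rho$,

$$|D|^2-G|C|^2=2X^2 .$$

On the real $\kappa$ axis, $G$ is thus negative precisely where $\rho$ is imaginary. This fixes $\kappa_0=1/k$, and

$$|C|^{-2}=|G|/X^2=(\kappa^2-1)\tanh^2q .$$

The zeros of $Y$ lie beyond the first node, and hence beyond $1/k$. So $C$ has no zeros for $\mathrm{Re}\,\rho>0$. The Poisson formula at $\rho=1/k$ then gives $Y(0)$, and we obtain

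$$\boxed{\begin{aligned}x\Phi'(x)&=\sigma\,(K-E),\\ \ln\sqrt x&=\frac ba\,K+\ln\frac{k}{2(1+k')}-\frac2\pi\int_0^\infty\frac{\ln\tanh q(y)}{1+y^2}\,dy .\end{aligned}}\tag{22}$$

Here the modulus $k$ is the parameter, $q$ is given by Eq. (17), and $b/a$ by Eq. (5). The remainder in each cumulant is exponentially small in $b/a$, that is, it vanishes as a power of $W/L$.

For small $k$ we have $q=Ky+O(k^4)$, and we can use

$$\frac2\pi\int_0^\infty\frac{\ln\tanh\pi\eta y}{1+y^2}\,dy=\ln\frac{\eta\,\Gamma(\frac12+\eta)^2}{\Gamma(1+\eta)^2}.$$

To relative order $k^2$ this gives

$$\ln x=\frac{\pi b}{a}+\ln\frac{\pi^2k^2}{64}+k^2\Big(\frac{\pi b}{4a}+1-\ln2\Big),\qquad K-E=\frac{\pi k^2}{4}\Big(1+\frac{3k^2}{8}\Big).$$

The second cumulant is therefore

$$\langle\langle s_a^2\rangle\rangle=\frac1{\pi\sigma}\Big[\ln\frac{L}{\pi W}+\frac52\Big].\tag{23}$$

To leading order in the logarithm, $J=x\Phi'/\sigma$ solves $Je^{Jb/a}=gx/\sigma$. Lagrange inversion then yields

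$$\langle\langle s_a^j\rangle\rangle\simeq j^{\,j-2}\,\langle\langle s_a^2\rangle\rangle^{j-1}.$$

These are the leading cumulants of a log-normal distribution. In particular, the ratio $\langle\langle s_a^3\rangle\rangle/\langle\langle s_a^2\rangle\rangle^2$ tends to $3$ for a narrow beam, instead of the value $12/5$ for a plane wave.

## 6 Comparison with literature

The second cumulant is known from diagrams for any profile, which provides an independent test. For a top-hat beam, Eq. (4.9) of Ref. [1] gives

$$\langle\langle s_a^2\rangle\rangle=\frac1{\pi\sigma}\int_0^\infty dy\,\Big(\frac{\sin(yW/2L)}{yW/2L}\Big)^2F_2(y),$$

where

$$F_2(y)=\frac{\sinh2y-2y}{2y\sinh^2y}=\sum_{j\ge1}\frac{4j^2\pi^2}{(y^2+j^2\pi^2)^2}.$$

For $W\gg L$, the integral $\int_0^\infty(F_2-\frac23)\,dy/y^2=-3\zeta(3)/\pi^2$ reproduces Eq. (21). For $W\ll L$ we split the integration at $1\ll y_0\ll L/W$. With $\gamma_E$ Euler's constant, the two parts are

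$$\ln(y_0/\pi)+\gamma_E+1\qquad\text{and}\qquad -\ln(y_0W/L)-\gamma_E+\tfrac32 .$$

Their sum reproduces Eq. (23), including the constant.

The filtered random matrix approach [8] takes the bimodal law as input and describes the open geometry by effective fractions of controlled channels. Equation (8) has no such parameters. The diffusion equation (2) and its boundary conditions are due to Nazarov and to Gaspard and Goetschy [5, 9]. The latter authors solve it analytically when there are no losses, and numerically when light leaks out. We know of no earlier analytic result for all cumulants with a top-hat beam of finite width on a planar slab.

Several of our tools come from other fields. A relation obtained by transport around the boundary was used by Fokas and Pelloni for the elliptic sine-Gordon equation in a semi-strip [11]. Functional relations for a flat connection determine the areas of minimal surfaces with null boundaries [12]. The extremal functions of section 5.1, and the interpolation argument of the appendix, follow the classical theory of Bernstein and Akhiezer [13]. What is new here is the closed equation (8) for the full rectangle, its uniqueness, and the explicit results (19), (20) and (22).

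## 7 Concluding remarks

We have extended the distribution of the total transmission, and with it the speckle distribution, from broad beams to top-hat beams of any width in planar geometry. Since only the ratio (4) matters, the same generating function describes a finite detector, and a detector on the illuminated face. It also gives all moments of the transmission eigenvalues in these open geometries.

At intermediate widths the solution is uniquely characterized and obeys the bounds (18), but we have no closed form for it. Equations (20) and (22) are asymptotic, and we have estimated their remainders cumulant by cumulant. They should not be assumed to hold uniformly up to the singularity of $\Phi$ at negative $x$, which governs the extreme tail at large $s_a$. A Gaussian profile of finite waist, a circular focus smaller than $L$, and loop corrections are not covered.

## Appendix: the interpolation inequality

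Here we prove Eq. (14). As functions of $\xi$, both $F$ and $\tilde F$ have order at most $1/2$, and $\tilde F/F\to1$ as $\xi\to\pm i\infty$. After a reflection of $\xi$ we may assume that the nodes $\xi_n$ and the zeros of $F$ are negative. They alternate, starting with a node. We take $F(0)>0$, and assume that the ratios $r_n=\tilde F(\xi_n)/F(\xi_n)$ are bounded, since otherwise there is nothing to prove.

Let $\Pi(\xi)=\prod_n(1-\xi/\xi_n)$. Because the zeros alternate, $F/\Pi$ is a Stieltjes function [13]:

$$\frac F\Pi=c_\infty+\sum_n\frac{c_n}{\xi-\xi_n},\qquad c_n>0,\quad c_\infty\ge0 .$$

The difference

$$\frac{\tilde F}{\Pi}-c_\infty-\sum_n\frac{c_nr_n}{\xi-\xi_n}$$

is entire, has order at most $1/2$, and tends to zero as $\xi\to\pm i\infty$. By the Phragmén–Lindelöf theorem it vanishes. For $\xi\ge0$, the ratio $\tilde F/F$ is therefore an average of the numbers $r_n$ and $1$, with the non-negative weights $c_n/(\xi-\xi_n)$ and $c_\infty$. This proves Eq. (14).

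The proof uses only the alternation of nodes and zeros. It thus applies equally to $X_0/\kappa$ and $Y_0$ with their own nodes.
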